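# Spurious local maxima in overcomplete tensor decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local maxima on the unit sphere of $f(x)=\sum_{j\le n}\langle a_j,x\rangle^k$, where the components $a_j$ are independent standard Gaussian vectors in $\mathbb R^d$. For $k=4$, Ge and Ma proved that every local maximum with value above $3(1+\zeta)n$ is close to a component, and asked whether other local maxima exist. We show that they do. For every order $k\ge3$ and $n\gg d(\log n)^{k-2}$, with high probability $f$ has a local maximum whose correlations with the components are no larger in order than those of a random vector. For $k=4$ and $d\log^2d\ll n\ll d^3$, the highest spurious maximum has value $3n+(E_\star+o(1))\sqrt{nd}$, with an explicit constant $E_\star$. This is the sharp threshold for a superlevel set to be free of spurious maxima. The proofs use random matrices obtained by contracting the tensor, together with Stein's lemma at the maximizer.

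**Notations.** $\mathbb S$ is the unit sphere of $\mathbb R^d$, $\|\cdot\|$ is the Euclidean or spectral norm, and $\hat a=a/\|a\|$. We put $\alpha=n/d$ and $t_j(x)=\langle a_j,x\rangle$. For $J\subset\{1,\dots,n\}$, $A_J$ is the matrix with rows $(a_j)_{j\in J}$, and $P_J$ is the orthogonal projection on their span. We write $p\ll q$ for $p=o(q)$ as $d\to\infty$, and "w.h.p." for "with probability tending to one". Error terms are uniform over points of $\mathbb S$ and index sets. The positive constants $C,c$ depend only on $k$ and may change between lines. We fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

## 1. Introduction

Many latent variable models are learned by splitting a moment tensor into rank-one terms [2]. The problem is called *overcomplete* when the terms outnumber the dimension. Its standard random instance is
$$T=\sum_{j=1}^n a_j^{\otimes k},\qquad a_j\ \text{i.i.d.}\ \mathcal N(0,I_d).\tag{1}$$
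A common way to find a component is to run gradient ascent or the power method on
$$f(x)=T(x,\dots,x)=\sum_{j=1}^n t_j(x)^k,\qquad x\in\mathbb S.\tag{2}$$
It is therefore natural to ask whether every local maximum of $f$ points to a component.

For matrices ($k=2$), every local maximum is global. For $k\ge3$ and orthogonal components, the local maxima with positive value are aligned with the components [2]. In the overcomplete model of order 4, polynomial-time algorithms recover nearly $d^2$ components [10, 18]. Local search is much cheaper, and it does well in experiments [13, 20, 23].

Ge and Ma [13] gave the main theoretical result on this landscape. Fix $\epsilon,\zeta>0$, and let $k=4$ and $d^{1+\epsilon}<n<d^{2-\epsilon}$. They proved that w.h.p. the set $\{f\ge3(1+\zeta)n\}$ contains exactly $2n$ local maxima, each close to some $\pm\hat a_j$. Since $\mathbb Ef(x)=3n$, this leaves out the region where a random initialization starts. They left open whether there are spurious local maxima in that region.

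Later works treat incoherent tight frames with bounded $n/d$ [20] and superlevel sets of a modified objective [16]. Wu and Zhou [23] showed that the randomly initialized power method needs polynomially many steps. Glassy states have long been predicted in related associative memories [12]. The Kac–Rice formula controls the *expected* number of critical points in related non-Gaussian landscapes [3, 17, 19], but a large expectation does not give existence. To our knowledge, the question of Ge and Ma has remained open.

Our starting point is the method of Seddik, Guillaud and Couillet [21], which builds on [14]. They study a spiked tensor through the random matrix obtained by contracting it with its own singular vectors. The derivatives of these vectors with respect to the noise are given by a resolvent of that matrix, and Stein's lemma then closes the equations. They assume a branch of critical points on which the resolvent is bounded. Here the existence of a critical point is the question itself, so we use the identity in the opposite direction: it *bounds* the response of a maximizer to perturbations, with no assumption on the Hessian.

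**Main contributions.** We prove the following.

1. For every $k\ge3$ and $n\gg d(\log n)^{k-2}$, w.h.p. $f$ has a nondegenerate local maximum $x_*$ with $\max_j|t_j(x_*)|\le C\sqrt{\log n}$, surrounded by a barrier (Theorem 4). This answers the question of Ge and Ma throughout their range of $n$.
2. For $k=4$ and $d\log^2d\ll n\ll d^3$, there are exactly $2n$ local maxima near the components (Theorem 2). The highest of the others has value $3n+(E_\star+o(1))\sqrt{nd}$ (Theorem 3), where
$$E_\star=\frac12\inf_\varphi\int_0^1\Big((144+288q^2)\varphi(q)+\frac1{\varphi(q)}\Big)dq.\tag{3}$$
The infimum is over positive, nonincreasing, concave functions $\varphi$. Thus the margin $3\zeta n$ of [13] is replaced by the optimal margin $E_\star\sqrt{nd}$, and the range of $n$ extends to $o(d^3)$.

The AM–GM inequality and the choice of a constant $\varphi$ give $15.25<E_\star<15.5$.

Several ingredients come from elsewhere. Integration by parts under a Gibbs measure is standard for spin glasses [22]. Leave-one-out arguments are standard in high-dimensional statistics [11], where they usually rely on convexity. We also use Lindeberg's replacement method [7], and tests of the Hessian along components as in [13, 20]. Our barrier is analogous to the free energy wells of tensor PCA [4]. The new step is a leave-one-out argument that needs no convexity, because Stein's lemma forces the whole set of near-maximizers to have small Gaussian width.

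Section 2 recalls the tools. Section 3 treats order 4, and Section 4 treats arbitrary order. Section 5 discusses what remains open. All proofs are in Appendix A.

## 2. Random matrix and Gaussian tools

### 2.1. Rectangular and deformed matrices

**Lemma 1** ([9]). *Let $A$ be an $m\times d$ standard Gaussian matrix with $m\le d$. With probability at least $1-2e^{-s^2/2}$, all its singular values lie within $\sqrt m+s$ of $\sqrt d$.*

**Lemma 2** ([6]). *Let $W$ be a $d\times d$ GOE matrix with off-diagonal variance $\sigma^2/d$. In probability, its spectral measure tends to the semicircle law on $[-2\sigma,2\sigma]$, and its extreme eigenvalues tend to $\pm2\sigma$. If $u\in\mathbb S$ and $0\le\theta<\sigma$, the largest eigenvalue of $W+\theta uu^\top$ also tends to $2\sigma$.*

### 2.2. Gaussian calculations

**Lemma 3** (Stein). *If $a$ is a standard Gaussian vector and $h$ is a bounded $C^1$ vector field with bounded derivative, then $\mathbb E\langle a,h(a)\rangle=\mathbb E\operatorname{div}h(a)$.*

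**Lemma 4** ([1, 5]). *Let $G,G'$ be continuous centered Gaussian processes on a compact set, and let $h$ be continuous and deterministic.*

1. *(Concentration) If $\operatorname{Var}G(x)\le\sigma^2$ for all $x$, then $Z=\max(G+h)$ satisfies $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$.*
2. *(Sudakov–Fernique) If every increment of $G$ has variance at most that of the corresponding increment of $G'$, then $\mathbb E\max(G+h)\le\mathbb E\max(G'+h)$.*
3. *(Sudakov) If the values of $G$ at $L$ points are pairwise at $L^2$ distance at least $\delta$, then $\mathbb E\max G\ge c\delta\sqrt{\log L}$.*

**Lemma 5** (Ground state formula [8, 15]). *Let $\xi(q)=72q^2+24q^4$, and let $H$ be the centered Gaussian process on $\mathbb S$ with covariance $\xi(\langle x,x'\rangle)/d$. Then $\mathbb E\max H\to E_\star$.*

## 3. The overcomplete model of order 4

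**Assumption 1** (Growth rate). *$k=4$ and $d\log^2d\ll n\ll d^3$.*

Under this assumption we set $\tau=(\sqrt\alpha\log n)^{1/4}$ and $m=\lceil4d/\tau^2\rceil$. Then
$$\log n\ll\tau^2\ll\sqrt\alpha\ll d,\qquad m\log n\ll d,\qquad m\tau^4\ll\sqrt{nd}\ll d^2.\tag{4}$$

### 3.1. Associated random matrix model

Contracting $T$ twice gives the matrix
$$M(x)=T(x,x,\cdot,\cdot)=\sum_jt_j(x)^2a_ja_j^\top .$$
The spherical gradient of $f$ is $4(M(x)x-f(x)x)$. The spherical Hessian is $4(3M(x)-f(x)I)$ on $x^\perp$. Every local maximum therefore satisfies
$$M(x)x=f(x)x,\qquad 3v^\top M(x)v\le f(x)\quad\text{for all unit }v\perp x.\tag{5}$$
Since a local maximum depends on the components, we need a description of $M(x)$ that holds for all $x$ at once. Define
$$J(x)=\{j:|t_j(x)|>\tau\},\qquad\Sigma(x)=\sum_{j\in J(x)}t_j(x)^2a_ja_j^\top.$$

**Theorem 1.** *Under Assumption 1, the following hold w.h.p.*

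1. *$\|A_JA_J^\top-dI\|=o(d)$ whenever $|J|\le m$. Moreover $|J(x)|\le m$ for all $x\in\mathbb S$.*
2. *For all $x\in\mathbb S$,*
$$M(x)=n(I+2xx^\top)+\Sigma(x)+N(x),\qquad\|N(x)\|\le C\sqrt{nd}.$$

*Proof.* See Appendix A.1.

### 3.2. True and spurious maxima

**Theorem 2.** *Under Assumption 1, the following hold w.h.p.*

1. *Each of the $2n$ disjoint caps $\{x\in\mathbb S:\|x\pm\hat a_j\|\le0.1\}$ contains exactly one local maximum. It lies at distance $O(\sqrt{n/d^3})$ from the center and has value $3n+(1+o(1))d^2$.*
2. *Every other local maximum satisfies $\max_jt_j(x)^2\le C\sqrt\alpha$.*

*Proof.* See Appendix A.2.

We call the maxima in part 1 *true* and all others *spurious*. By part 2 and (4), a spurious maximum is asymptotically orthogonal to every component.

### 3.3. Limiting Gaussian model

Introduce the truncated functions
$$\psi_0(t,s)=t^2s^2\eta(t/\tau)\eta(s/\tau),\qquad\psi_1(t,s)=t^4\eta(t/\tau),\qquad\psi_2=\psi_1-3\psi_0,$$
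and the centered processes
$$X_l(x,v)=\frac1{\sqrt{nd}}\sum_j\Big(\psi_l(t_j(x),t_j(v))-\mathbb E\psi_l(t_j(x),t_j(v))\Big).$$
The process $X_1$ depends only on $x$ and describes the value of $f$. The process $X_2$ describes the second condition in (5).

**Proposition 1.** *Under Assumption 1, for each $\delta>0$ there is $c_\delta>0$ with the following property. For large $d$ and all deterministic $u,w\in\mathbb S$, each of these bounds holds with probability at least $1-e^{-c_\delta d}$:*
$$\max_{x\in\mathbb S}X_1(x)\ge E_\star-\delta,\tag{6}$$
$$\max_{x\in\mathbb S}\big\{X_1(x)+5\langle u,x\rangle^2\big\}\le E_\star+\delta,\tag{7}$$
$$\max_{x\in\mathbb S,\ x\perp w}\big\{X_2(x,w)+5\langle u,x\rangle^2\big\}\le\sqrt{204}+\delta.\tag{8}$$

*Proof.* See Appendix A.3.

Bound (7) reflects a phase transition for matrices. The quadratic part of the limiting process is a GOE matrix with $\sigma=6$, and a spike of strength $5$ is too weak to move its spectral edge.

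### 3.4. Asymptotic value of the highest spurious maximum

**Theorem 3.** *Under Assumption 1, w.h.p. spurious local maxima exist, each of them satisfies $\max_jt_j(x)^2\le5\sqrt\alpha$, and the largest value of $f$ among them is*
$$3n+(E_\star+o(1))\sqrt{nd}.$$

*Proof.* See Appendix A.4.

Since $f$ is even, Theorems 2 and 3 give the sharp form of the theorem of Ge and Ma.

**Corollary 1.** *Under Assumption 1, fix $E\in\mathbb R$. W.h.p. the set $\{f\ge3n+E\sqrt{nd}\}$ contains exactly $2n$ local maxima if $E>E_\star$, and at least $2n+2$ if $E<E_\star$.*

**Remark 1.** At a nondegenerate local maximum, the power iteration $x\mapsto M(x)x/\|M(x)x\|$ has Jacobian $3M(x)/f(x)$, compressed to $x^\perp$. Its eigenvalues lie in $[0,1)$. Since $f$ is almost surely Morse (Lemma 8), the spurious maxima are attracting fixed points of the power method.

## 4. Generalization to arbitrary order

In this section $k\ge3$ and $n\ge d\ge2$, and $\tau\ge1$ is a free parameter. The results do not use Section 3, and they supply the existence part of Theorem 3. Put
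$$\phi(t)=t^k\eta(t/\tau),\qquad F_\tau(x)=\sum_j\phi(t_j(x)),\qquad\mathcal P_\tau=\{x\in\mathbb S:\max_j|t_j(x)|\le\tau\}.$$
The functions $F_\tau$ and $f$ agree on $\mathcal P_\tau$. It therefore suffices to show that a global maximizer of $F_\tau$ lies in the interior of $\mathcal P_\tau$.

### 4.1. Response of the maximizer

The following calculation is motivation only. Suppose that the maximizer $x$ of $F_\tau$ depends smoothly on the components. Let $R$ be the inverse of minus the spherical Hessian, extended by zero along $x$. It is a resolvent of the truncated contraction $\sum_j\phi''(t_j)a_ja_j^\top$. Differentiating the critical point equation as in [21] gives
$$\partial x/\partial a_j=R\big(\phi'(t_j)I+\phi''(t_j)a_jx^\top\big).$$
Stein's lemma for the vector field $\phi'(t_j)x$ then yields
$$\mathbb E\sum_j\big(t_j\phi'(t_j)-\phi''(t_j)\big)\ \ge\ \mathbb E\Big[\operatorname{tr}R\,\sum_j\phi'(t_j)^2\Big].$$
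The left side is $O(\sqrt{nd})$ and the last sum is of order $n$. This suggests $\operatorname{tr}R=O(\alpha^{-1/2})$, which is too small for one component to attract the maximizer.

In reality the maximizer can jump. The rigorous version measures its response to a finite perturbation. Let $G(x)=\sum_{p,q}g_{pq}x_px_q$, with standard Gaussian coefficients independent of each other and of the components. Define
$$\Delta(\varepsilon)=\mathbb E_G\max_{\mathbb S}(F_\tau+\varepsilon G)-\max_{\mathbb S}F_\tau\ge0,\qquad V=\min_{x\in\mathbb S}\sum_j\phi'(t_j(x))^2.$$

**Proposition 2.** *If $\tau^{k-2}\le\sqrt\alpha$, then $\mathbb E[V\Delta(\varepsilon)]\le C\varepsilon^2\sqrt{nd}$ for all $\varepsilon>0$.*

*Proof.* See Appendix A.5.

### 4.2. Existence of spurious maxima

**Theorem 4.** *There is $C=C(k)$ such that the following holds for every $\tau\ge C\sqrt{\log n}$, with probability at least*
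$$1-C\tau^{k-2}\sqrt{d/n}-n^{-1}-e^{-d}.$$
*The set $\mathcal P_\tau$ is nonempty, and every maximizer $x_*$ of $f$ on $\mathcal P_\tau$ has these properties:*

1. *$x_*$ is a nondegenerate local maximum of $f$ on $\mathbb S$, and $f(x_*)=\max_{\mathbb S}F_\tau$.*
2. *$\max_j|t_j(x_*)|\le C\sqrt{\log n}$.*
3. *$f(x)<f(x_*)-(2\tau)^k$ for every $x\in\mathcal P_\tau\setminus\mathcal P_{\tau/2}$.*

*Proof.* See Appendix A.6.

Taking $\tau=C\sqrt{\log n}$ and using Lemma 1 for the norms $\|a_j\|$ gives the following.

**Corollary 2.** *If $n\gg d(\log n)^{k-2}$ and $\log n\ll d$, then w.h.p. $f$ has a nondegenerate local maximum with $\max_j|\langle\hat a_j,x_*\rangle|\le C\sqrt{(\log n)/d}$.*

**Remark 2.** By part 3, gradient flow started in $\mathcal P_\tau$ with value at least $f(x_*)-(2\tau)^k$ never leaves $\mathcal P_{\tau/2}$. For $k=4$, this barrier can be given any height between $C\log^2n$ and $o(n/d)$.

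**Remark 3.** For $k=4$, the lower bound on $n$ in Corollary 2 is optimal up to the factor $\log^2n$. Let $n\le d/4$, let $x$ be a local maximum, and let $i$ maximize $|t_i|$. Then $t_i\ne0$, because $f$ is nonnegative, analytic and not identically zero. Testing (5) along $a_i-t_ix$ and using Lemma 1 gives, w.h.p.,
$$3t_i^2(\|a_i\|^2-t_i^2)\le f(x)\le(9/4+o(1))\,d\,t_i^2.$$
Hence $\langle\hat a_i,x\rangle^2\ge1/4-o(1)$ at every local maximum.

## 5. Discussion

The landscape of the random overcomplete model has spurious maxima once $n/d$ exceeds a power of $\log n$. For order 4, this happens far below the number of components that polynomial-time algorithms can recover. It does not contradict the good experimental behavior of local search, since $n/d$ is rarely much larger than $\log^2n$ at the sizes that are simulated.

Three questions remain open. We prove that spurious maxima exist and locate the highest one, but we do not count them. We do not prove that gradient ascent from a uniformly random point is trapped. Finally, for order 4 we do not decide what happens when $n$ lies between a constant multiple of $d$ and $d\log^2d$.

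## Appendix A. Proofs

Three auxiliary results, Lemmas 6–8, are stated and proved in A.7.

### A.1. Proof of Theorem 1

Apply Lemma 1 with $s=2\sqrt{m\log n}$, and take a union bound over the at most $n^m$ sets of size $m$. Since $m\log n\ll d$, this gives the first claim of part 1. In particular,
$$\sum_{j\in J}t_j(x)^2\le(1+o(1))\,d\,\|P_Jx\|^2\qquad(|J|\le m,\ x\in\mathbb S).\tag{9}$$
A subset of $J(x)$ of size $m$ would make the left side larger than $m\tau^2\ge4d$. Hence $|J(x)|<m$.

The functions $\psi_l$ vanish at the origin and satisfy
$$|\psi_l|\le C\tau^4,\qquad|\nabla\psi_l(z)|\le C\min\{(1+|z|)^3,\ \tau^2(1+|z|)\}.\tag{10}$$
So Lemma 6 applies to each $X_l$. Also, replacing $\eta$ by $1$ changes $\psi_l(t_j(x),t_j(v))$ by at most $Ce^{-\tau^2/8}=o(1/n)$ in $L^2$.

Let $x,v\in\mathbb S$, and write $t_j=t_j(x)$ and $s_j=t_j(v)$. Then
$$v^\top(M(x)-\Sigma(x))v=\sum_{j\notin J(x)}t_j^2s_j^2 .$$
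This sum and $\sum_j\psi_0(t_j,s_j)$ have the same terms outside $J(x)\cup J(v)$. On that set the second sum contributes $O(m\tau^4)$. The first contributes at most $\tau^2\sum_{j\in J(v)}s_j^2=O(\tau^2d)$, by (9). Both errors are $o(\sqrt{nd})$.

Since $\mathbb Et_j^2s_j^2=1+2\langle x,v\rangle^2$, Lemma 6 gives w.h.p., uniformly in $x$ and $v$,
$$\sum_j\psi_0(t_j,s_j)=n(1+2\langle x,v\rangle^2)+O(\sqrt{nd}).$$
This proves part 2. ∎

### A.2. Proof of Theorem 2

Work on the event of Theorem 1, and put $\lambda=x^\top\Sigma(x)x=\sum_{j\in J(x)}t_j^4$. Then $f(x)=3n+\lambda+O(\sqrt{nd})$. At a local maximum, (5) becomes
$$\|\Sigma x-\lambda x\|\le C\sqrt{nd},\qquad3v^\top\Sigma v\le\lambda+C\sqrt{nd}\quad(v\perp x,\ \|v\|=1).\tag{11}$$

*Step 1: a dichotomy.* Let $x$ be a local maximum and let $i$ maximize $|t_i|$. If $|t_i|\le\tau$, then $t_i^2\le\sqrt\alpha$. Suppose that $\tau^2<t_i^2<0.6d$. Take $v$ proportional to $a_i-t_ix$, so that $\langle a_i,v\rangle^2=\|a_i\|^2-t_i^2$. By (9) we have $\lambda\le(1+o(1))dt_i^2$. Hence (11) gives
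$$t_i^2\big((2-o(1))d-3t_i^2\big)\le C\sqrt{nd}.$$
The factor in parentheses is at least $0.1d$. So every local maximum satisfies either $t_i^2\le C\sqrt\alpha$ or $t_i^2\ge0.6d$.

*Step 2: the second alternative.* Suppose that $t_i^2\ge0.6d$. Write $\Sigma=t_i^2a_ia_i^\top+\Sigma'$ and $J'=J(x)\setminus\{i\}$. By (9), $t_j^2\le(0.4+o(1))d$ for $j\in J'$. Part 1 of Theorem 1 gives $\|A_{J'}\|^2\le(1+o(1))d$ and $\|A_{J'}a_i\|=o(d)$. Therefore
$$\|\Sigma'\|\le(0.4+o(1))d^2,\qquad\|\Sigma'\hat a_i\|=o(d^2).$$
Write $x=\rho\hat a_i+z$ with $z\perp a_i$, so that $|\rho|\ge0.7$. The component of the first inequality in (11) along $\hat a_i$ gives
$$\lambda=t_i^2\|a_i\|^2+o(d^2)\ge(0.6-o(1))d^2.$$
Its orthogonal component gives $\lambda\|z\|\le\|\Sigma'\|\|z\|+o(d^2)$. Hence $\|z\|=o(1)$, and $x$ lies in one of the caps. This proves part 2.

*Step 3: the caps.* They are disjoint because $\langle\hat a_i,\hat a_j\rangle=o(1)$ for $i\ne j$. By symmetry, consider $\|x-\hat a_i\|\le0.1$. Then $t_i^2\ge(0.99-o(1))d$, and (9) gives $\|\Sigma'\|\le(0.01+o(1))d^2$. For a unit vector $v\perp x$ we have $\langle v,\hat a_i\rangle^2\le0.01$. It follows that
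$$3v^\top M(x)v-f(x)\le(0.06-0.98+o(1))d^2\le-0.9d^2.$$
So $f$ is strictly concave along geodesics in the cap, and it has at most one critical point there.

With probability at least $1-2n^2e^{-\tau^2/2}$, we have $J(\hat a_i)=\{i\}$ for every $i$. Theorem 1 then shows that the spherical gradient at $\hat a_i$ has norm $O(\sqrt{nd})$. At geodesic distance $r$ from $\hat a_i$ within the cap,
$$f\le f(\hat a_i)+Cr\sqrt{nd}-1.8\,r^2d^2.$$
The maximum over the cap is thus attained at distance $O(\sqrt{n/d^3})=o(1)$, in the interior. There $\lambda=(1+o(1))d^2$ by (9), which gives the stated value. ∎

### A.3. Proof of Proposition 1

*Step 1: covariances.* Let $\mathrm{He}_p$ be the Hermite polynomials. Then
$$t^4=\mathrm{He}_4(t)+6\mathrm{He}_2(t)+3,$$
$$t^4-3t^2s^2=\mathrm{He}_4(t)+3\mathrm{He}_2(t)-3\mathrm{He}_2(t)\mathrm{He}_2(s)-3\mathrm{He}_2(s).$$
Put $q=\langle x,x'\rangle$. The summands of $X_1$ have covariance $\xi(q)+o(1)$. For $x,x'\perp w$, the summands of $X_2(\cdot,w)$ have covariance $\tilde\xi(q)+o(1)$, where $\tilde\xi(q)=24q^4+54q^2+18$. Both errors are uniform, and $\xi(1)=\tilde\xi(1)=96$.

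Let $H$ and $\tilde H$ be the centered Gaussian processes with covariances $\xi/d$ and $\tilde\xi/d$, on $\mathbb S$ and $\mathbb S\cap w^\perp$ respectively.

*Step 2: bounds for the Gaussian processes.* We claim that
$$\mathbb E\max\{H+5\langle u,\cdot\rangle^2\}\to E_\star,\qquad\mathbb E\max\{\tilde H+5\langle u,\cdot\rangle^2\}\le\sqrt{204}+o(1).\tag{12}$$

Write $H(x)=x^\top Wx+H_4(x)$. Here $W$ is a GOE matrix with $\sigma=6$, and $H_4$ is an independent rotation-invariant process. Let $D$ and $D'$ be the diagonal matrices of ordered eigenvalues of $W$ and $W+5uu^\top$. By Lemma 2, the largest gap between consecutive eigenvalues of $W$ tends to zero, and both top eigenvalues tend to $12$. Interlacing gives $\|D-D'\|\to0$ in probability. Since $\|D-D'\|\le5$, it also tends to zero in mean.

By rotation invariance of $H_4$, the expected maxima with and without the spike equal $\mathbb E\max\{x^\top D'x+H_4(x)\}$ and $\mathbb E\max\{x^\top Dx+H_4(x)\}$. They differ by at most $\mathbb E\|D-D'\|$. Lemma 5 gives the first claim.

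For the second claim, convexity gives $\tilde\xi(1)-\tilde\xi(q)\le204(1-q)$. By Sudakov–Fernique, we may replace $\tilde H(x)$ by $\sqrt{204/d}\,\langle g,x\rangle$ with $g$ standard Gaussian. Writing $\mu=\langle u,x\rangle^2$, we have $\langle g,x\rangle\le|\langle g,u\rangle|+\|g\|\sqrt{1-\mu}$. The expected maximum is therefore at most
$$\max_{0\le\mu\le1}\big\{\sqrt{204(1-\mu)}+5\mu\big\}+o(1)=\sqrt{204}+o(1),$$
because $\sqrt{204}/2>5$.

*Step 3: replacement.* Let $X$ be $X_1$ or $X_2(\cdot,w)$, let $X'$ be the corresponding Gaussian process, and let $h$ be $0$ or $5\langle u,\cdot\rangle^2$. By Lemma 6, there is a net $\Theta$ of the index set with $\log|\Theta|\le Ld$, where $L=L(\delta)$, such that restricting to $\Theta$ changes $\max(X+h)$ by at most $\delta$ with probability at least $1-e^{-d}$. The same chaining argument shows that $\mathbb E\max(X'+h)$ changes by at most $\delta$.

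Fix $b>0$, put $\beta=b/\sqrt\alpha$, and define
$$Z=\sum_{x\in\Theta}e^{bd(X(x)+h(x))},\qquad Z'=\sum_{x\in\Theta}e^{bd(X'(x)+h(x))}.$$
We claim that for every fixed $\gamma\in[-1,1]$,
$$\mathbb EZ^\gamma=e^{o(d)}\,\mathbb E(Z')^\gamma.\tag{13}$$

Replace the $n$ centered summands of $X$, one at a time, by independent Gaussian vectors with covariance $\xi$ or $\tilde\xi$. Condition on all summands but one, denoted by $Y$. The quantity $Z^\gamma$ is then a constant multiple of $\Lambda(\beta)$, where
$$\Lambda(s)=\nu(e^{sY})^\gamma$$
and $\nu$ is averaging with respect to a probability measure on $\Theta$ independent of $Y$.

By (10), $|Y(x)|\le C\min\{\Gamma^4,\tau^2\Gamma^2\}$ with $\Gamma=1+|t_j(x)|+|t_j(w)|$. Since $\beta\tau^2\to0$, for large $d$ we have
$$\sup_x\mathbb E\big[(1+Y(x)^6)e^{4\beta|Y(x)|}\big]\le C.$$
The same bound holds for the Gaussian replacement. For $0\le s\le\beta$, differentiation and the Hölder and Jensen inequalities give
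$$|\Lambda'''(s)|\le C\nu(|Y|^3e^{sY})\,\nu(e^{sY})^{\gamma-1}\le C\nu(|Y|^3e^{\beta|Y|})\,\nu(e^{2\beta|Y|}).$$
The right side has bounded expectation by Cauchy–Schwarz. Thus
$$\mathbb E\Lambda(\beta)=1+\frac{\beta^2}2\,\mathbb E\big[\gamma\nu(Y^2)+\gamma(\gamma-1)\nu(Y)^2\big]+O(\beta^3).$$
The second term depends only on the covariance of $Y$. Each replacement therefore multiplies the expectation by $1+o(\beta^2)$. Since $n\beta^2=b^2d$, this proves (13).

*Step 4: tails.* Let $\bar m=\mathbb E\max_\Theta(X'+h)$ and $0<\gamma\le1$. Lemma 4(1) gives
$$\mathbb E(Z')^{\gamma}\le e^{\gamma Ld+\gamma bd\bar m+48\gamma^2b^2d},\qquad\mathbb E(Z')^{-\gamma}\le e^{-\gamma bd\bar m+48\gamma^2b^2d}.$$
By (13) and Markov's inequality,
$$\mathbb P\big(|\max_\Theta(X+h)-\bar m|>\delta\big)\le2\exp\big(-\gamma d(b\delta-L-48\gamma b^2)+o(d)\big).$$
Choose $b=(L+2)/\delta$ and $\gamma=\min\{1,1/(48b^2)\}$. The bound becomes $2e^{-\gamma d+o(d)}$. Together with Lemma 5 and (12), this proves (6)–(8) after rescaling $\delta$. ∎

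### A.4. Proof of Theorem 3

*Lower bound.* By (4), Theorem 4 applies w.h.p. with the present $\tau$. It provides a local maximum $x_*\in\mathcal P_\tau$, which is spurious because $\tau^2\ll d$. Since $n\mathbb E\psi_1=3n+o(1)$, (6) gives
$$f(x_*)=\max F_\tau\ge3n+(E_\star-o(1))\sqrt{nd}.$$

*Uniform bounds.* We claim that w.h.p., for all $|J|\le m$ and all $i\in J$,$$X_1(x)+5\|P_Jx\|^2\le E_\star+o(1)\qquad(x\in\mathbb S),\tag{14}$$
$$X_2(x,\hat a_i)+5\|P_Jx\|^2\le\sqrt{204}+o(1)\qquad(x\in\mathbb S,\ x\perp a_i).\tag{15}$$
The case $J=\emptyset$ of (14) follows from (7).

Otherwise, fix $J$ and $\delta\in(0,1)$. In the sums defining $X_l$, replace $(a_j)_{j\in J}$ by independent copies. By (10) and (4), this changes the processes uniformly by $O(m\tau^4/\sqrt{nd})=o(1)$. The new processes are independent of $(a_j)_{j\in J}$.

Take a $\delta$-net of the unit sphere in the span of $(a_j)_{j\in J}$, with at most $(3/\delta)^m$ points. For every $x$, some $u$ in the net satisfies $\langle u,x\rangle^2\ge\|P_Jx\|^2-2\delta$. Conditionally on $(a_j)_{j\in J}$, apply (7) and (8) to each such $u$ and each $w=\hat a_i$. There are $e^{o(d)}$ choices of $(J,i,u)$, and each fails with probability at most $2e^{-c_\delta d}$. Since $\delta$ is arbitrary, the claim follows.

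*Upper bound.* Let $x$ be a spurious local maximum, and let $i$ maximize $|t_i|$. Put
$$J=J(x),\qquad\mu=\|P_Jx\|^2,\qquad\kappa=t_i^2/\sqrt\alpha.$$
Theorem 2 gives $\kappa\le C$. By (9),
$$\sum_{j\in J}t_j^4\le(\kappa\mu+o(1))\sqrt{nd}.\tag{16}$$

We show that $\kappa\le5$. This is clear if $J$ is empty. Otherwise, let $v$ be the normalized projection of $a_i$ on $x^\perp$, and put $s_j=t_j(v)$. Then $s_i^2=(1+o(1))d$. Since $0\le\psi_0(t,s)\le\min\{t^2s^2,16\tau^4\}$ and $\psi_1\ge0$, condition (5) implies
$$0\le f(x)-3\sum_jt_j^2s_j^2\le\sum_j\psi_2(t_j,s_j)+\sum_{j\in J}t_j^4-3t_i^2s_i^2+48\tau^4.$$
For an orthonormal pair $(x,v)$ we have $n\mathbb E\psi_2=o(1)$. Dividing by $\sqrt{nd}$ and using (16) gives
$$(3-\mu)\kappa\le X_2(x,v)+o(1).$$

Let $x'$ be the normalized projection of $x$ on $a_i^\perp$. Since $t_i^2=o(d)$, the pair $(x,v)$ is within $o(1)$ of $(x',\hat a_i)$. The continuity bound of Lemma 6 and (15) yield, for large $d$,
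$$(3-\mu)\kappa\le\sqrt{204}-5\mu+o(1)\le5(3-\mu),$$
because $\sqrt{204}<15$. Hence $\kappa\le5$.

Finally, (16) and (14) give
$$f(x)\le3n+\big(X_1(x)+5\mu+o(1)\big)\sqrt{nd}\le3n+(E_\star+o(1))\sqrt{nd}.\qquad∎$$

### A.5. Proof of Proposition 2

For $\beta>0$, let
$$\Psi_\beta(\varepsilon)=\frac1\beta\log\int_{\mathbb S}e^{\beta(F_\tau+\varepsilon G)}dx,$$
where $dx$ is the uniform probability measure. Write $\nu$ for averaging over two independent samples $x,x'$ from the associated Gibbs measure. Since $\mathbb EG(x)G(x')=\langle x,x'\rangle^2$, Stein's lemma in the coefficients of $G$ gives
$$\frac{d}{d\varepsilon}\mathbb E_G\Psi_\beta(\varepsilon)=\varepsilon\beta\,\mathbb E_G\,\nu\big(1-\langle x,x'\rangle^2\big).\tag{17}$$

Next apply Stein's lemma in $a_j$ to the vector field $\nu(\phi'(t_j(x))x)$. Put $\ell(t)=t\phi'(t)-\phi''(t)$. Since $\nabla_{a_j}F_\tau(x)=\phi'(t_j(x))x$, we obtain
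$$\mathbb E\,\nu\big(\ell(t_j(x))\big)=\frac\beta2\,\mathbb E\,\nu\Big(\big\|\phi'(t_j(x))x-\phi'(t_j(x'))x'\big\|^2\Big).$$
For real $p,p'$, the norm $\|px-p'x'\|$ is at least the distance from $px$ to the line $\mathbb Rx'$. Thus $\|px-p'x'\|^2\ge p^2(1-\langle x,x'\rangle^2)$. Summing over $j$ gives
$$\frac\beta2\,\mathbb E\Big[V\,\nu\big(1-\langle x,x'\rangle^2\big)\Big]\le\mathbb E\max_{x\in\mathbb S}\Big|\sum_j\ell(t_j(x))\Big|.\tag{18}$$

For a standard Gaussian $g$ we have $\mathbb E\ell(g)=0$. Moreover,
$$|\ell'(t)|\le C(1+|t|)^{k-1}\mathbf 1_{|t|\le2\tau}\le C\sqrt\alpha\,(1+|t|).$$
By Lemma 6, the right side of (18) is at most $C\sqrt{nd}$, uniformly in $\beta$ and $\varepsilon$.

The variable $V$ does not depend on $G$ or $\varepsilon$. Multiply (17) by $V$, take expectations and integrate. This gives
$$\mathbb E\big[V\big(\mathbb E_G\Psi_\beta(\varepsilon)-\Psi_\beta(0)\big)\big]\le C\varepsilon^2\sqrt{nd}.$$
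Both $V$ and $F_\tau$ are bounded, so dominated convergence as $\beta\to\infty$ completes the proof. ∎

### A.6. Proof of Theorem 4

We may assume that the stated probability is positive. If $C$ is large, then $\tau^{k-2}\le\sqrt\alpha$ and $\alpha$ exceeds any prescribed constant. Write $\tau_0=C\sqrt{\log n}$ for the lower bound on $\tau$ in the statement.

*Step 1: a lower bound on $V$.* At every truncation level at least $1$, we have $\phi'(t)^2\ge k^2t^{2k-2}\eta(2t)$. The right side is a fixed smooth function with compact support and positive Gaussian mean. Lemma 6 therefore gives one event $\Omega$, of probability at least $1-e^{-d}$, on which $V\ge cn$ at all levels.

*Step 2: near-maximizers have small width.* Fix a level $r\in[\tau_0,\tau]$. Put $B=(2r)^k$, which bounds the absolute value of each summand of $F_r$. Define
$$\mathcal K(h)=\{x\in\mathbb S:F_r(x)\ge\max F_r-h\}.$$
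Use the widths $\omega,\omega_2$ of Lemma 7, and let $\Delta$ refer to the level $r$. Restricting $\max(F_r+\varepsilon G)$ to $\mathcal K(5B)$ gives
$$\varepsilon\,\omega_2(\mathcal K(5B))\le5B+\Delta(\varepsilon).$$
Take $\varepsilon=B/(c_0r)$, with $c_0$ a small absolute constant. Proposition 2 and Markov's inequality give
$$\mathbb P\big(\Omega\cap\{\Delta(\varepsilon)>B\}\big)\le\frac{C\varepsilon^2}{B\sqrt\alpha}\le\frac{C'r^{k-2}}{\sqrt\alpha}.$$
When $\Delta(\varepsilon)\le B$, we have $\omega_2(\mathcal K(5B))\le6c_0r$. For $c_0$ small and $\tau_0$ large, Lemma 7 then yields
$$\omega(\mathcal K(5B))\le r/4.\tag{19}$$

*Step 3: leaving one component out.* Let $\mathcal K_j$ be the set of points at which $F_r$, with its $j$th summand removed, is within $3B$ of its maximum. Removing a summand changes the function by at most $B$. Hence
$$\mathcal K(B)\subset\mathcal K_j\subset\mathcal K(5B).$$
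The set $\mathcal K_j$ is independent of $a_j$. Apply Lemma 4(1) conditionally to $a_j$ and $-a_j$, and take a union bound. With probability at least $1-2ne^{-r^2/32}$,
$$\max_{x\in\mathcal K_j}|t_j(x)|\le\omega(\mathcal K_j)+r/4\qquad\text{for every }j.$$
Combining this with (19) and the two inclusions gives
$$\mathcal K(B)\subset\mathcal P_{r/2}.\tag{20}$$

*Step 4: conclusion.* Apply (20) at all levels $r=\tau,\tau/2,\tau/4,\dots$ that are at least $\tau_0$. The failure probabilities, together with that of $\Omega$, sum to at most $C\tau^{k-2}/\sqrt\alpha+n^{-1}+e^{-d}$.

At each level, $F_r=f$ on $\mathcal P_r$, and (20) places every maximizer of $F_r$ in $\mathcal P_{r/2}$. So the maximizers of $f$ on $\mathcal P_r$ are exactly the maximizers of $F_r$ on $\mathbb S$, and they lie in $\mathcal P_{r/2}$.

At $r=\tau$, this shows that $x_*$ is interior to $\mathcal P_\tau$, and hence is a local maximum of $f$. Lemma 8 gives nondegeneracy, which proves part 1. The point $x_*$ also maximizes $f$ on $\mathcal P_{\tau/2}$. Iterating through the levels gives $x_*\in\mathcal P_{\tau_0}$, which is part 2. Part 3 is (20) at $r=\tau$. ∎

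### A.7. Additional lemmas

**Lemma 6** (Uniform deviations). *Let $n\ge d$, and let $\psi:\mathbb R^2\to\mathbb R$ be $C^1$ with*
$$|\nabla\psi(y)|\le K\min\{(1+|y|)^k,\ \sqrt\alpha(1+|y|)\}.$$
*For $z=(x,v)$ in the product of two unit balls, put*
$$X(z)=\frac1{\sqrt{nd}}\sum_j\big(\psi(t_j(x),t_j(v))-\mathbb E\psi(t_j(x),t_j(v))\big).$$
*There is $C=C(k,K)$ such that, for every $r\ge1$, with probability at least $1-e^{-rd}$,*
$$|X(z)-X(z')|\le Cr\rho\log(10/\rho)\quad\text{for all }z\ne z',\qquad\rho=\|z-z'\|.$$
*On this event $\sup|X|\le Cr$, since $X(0)=0$. In particular, $\mathbb E\sup|X|\le C$.*

*Proof.* Fix $z\ne z'$. Let $y,y'\in\mathbb R^2$ be the corresponding projections of $a_1$, and put $Y=(\psi(y)-\psi(y'))/\rho$. The variable
$$\Gamma=1+|y|+|y'|+|y-y'|/\rho$$
is sub-Gaussian with an absolute constant. By the mean value theorem, $|Y|\le K\min\{\Gamma^{k+1},\sqrt\alpha\,\Gamma^2\}$. For integers $p\ge2$,
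$$\mathbb E|Y|^p\le K^p\alpha^{(p-2)/2}\,\mathbb E\Gamma^{2p+2k-2}\le p!\,C^p\alpha^{(p-2)/2}.$$
Bernstein's inequality [5] and the identity $\sqrt\alpha\,d=\sqrt{nd}$ give
$$\mathbb P\big(|X(z)-X(z')|>Cr\rho\big)\le2e^{-rd}\qquad(r\ge1).$$

For $l\ge0$, take a $2^{-l}$-net with at most $e^{C(l+1)d}$ points. By a union bound, with probability at least $1-e^{-rd}$,
$$|X(z)-X(z')|\le Cr(l+1)\|z-z'\|$$
for every $l$ and every pair of points from the nets of levels $l$ and $l+1$. For arbitrary $z,z'$, sum these bounds along their successive net approximations, starting at the first level with $2^{-l}\le\rho$. This gives the claim. ∎

**Lemma 7** (Comparison of widths). *For a nonempty compact set $\mathcal K\subset\mathbb S$, put $\omega(\mathcal K)=\mathbb E\max_{x\in\mathcal K}\langle g,x\rangle$, with $g$ standard Gaussian, and $\omega_2(\mathcal K)=\mathbb E\max_{\mathcal K}G$. Then $\omega(\mathcal K)\le C(1+\omega_2(\mathcal K))$ for an absolute constant $C$.*

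*Proof.* The increments of $G$ have variance $2(1-\langle x,x'\rangle^2)$. Choose a maximal family $x_1,\dots,x_L\in\mathcal K$ whose pairwise inner products have absolute value at most $0.9$. Sudakov's inequality gives $\sqrt{\log L}\le C\omega_2(\mathcal K)$.

The $2L$ sets $\{x\in\mathcal K:\pm\langle x,x_l\rangle\ge0.9\}$ cover $\mathcal K$. Two points of the same set have positive inner product, so $\|x-x'\|^2\le2(1-\langle x,x'\rangle^2)$. By Sudakov–Fernique, each nonempty set of the cover has width at most $\omega_2(\mathcal K)$. Lemma 4(1) then gives $\omega(\mathcal K)\le\omega_2(\mathcal K)+\sqrt{2\log(2L)}$. ∎

**Lemma 8.** *If $n\ge d$, then almost surely all critical points of $f$ on $\mathbb S$ are nondegenerate.*

*Proof.* Almost surely the components span $\mathbb R^d$. Then at every $x\in\mathbb S$ some $t_j(x)$ is nonzero. Moving that $a_j$ in a direction $h\perp x$ changes the spherical gradient at $x$ by $k\,t_j(x)^{k-1}h$. So the gradient, as a function of the components and of $x$, is transverse to the zero section. The parametric transversality theorem gives the claim. ∎
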